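\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\dd{\,\mathrm{d}}
\def\ve{\varepsilon}
\def\JS{\mathscr{J\!\!S}}
\def\E{\mathbb{E}}
\def\V{\mathbb{V}}
\def\TT{\mathscr{T}}
\def\PP{\mathscr{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}{Definition}

\title{A direct approach to the asymptotic variance\\ of trie statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fuchs, Hwang and Zacharovas on
the variance of additive statistics of random tries. A bound on the
second differences of the mean replaces the Hadamard product of
admissible functions, and a telescoping identity replaces the Mellin
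convolution. The proof also shows that one clause of the theorem, on
linear tolls in asymmetric tries, is false for a null set of biases.
We determine this set exactly and prove the clause for every other
bias.
\end{abstract}

\section{Introduction}

A trie separates $n$ random binary strings by reading them one bit at
a time, and many algorithms that split a set by tossing coins have the
same shape. Their mean cost is found by solving a linear recurrence.
The variance is more delicate: it is typically of order $n$ or
$n\log n$, and is the difference of two quantities of order at least
$n^2$.

\paragraph{Technical content of this paper.}
We consider statistics defined by $X_0=X_1=0$ and
\begin{align}\label{rec}
    X_n\stackrel{d}{=}X_{I_n}+X^*_{n-I_n}+T_n\qquad(n\ge2).
\end{align}
Here $I_n$ is binomial with parameters $n$ and $p=1-q\in(0,1)$, the
sequence $(X_n^*)$ is a copy of $(X_n)$, and these objects and the toll
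$T_n$ are independent. The main theorem of Fuchs, Hwang and Zacharovas
\cite[Theorem 4.2]{FHZ} gives $\V(X_n)/n$ up to $o(1)$, with explicit
Fourier coefficients, for admissible tolls. It has three clauses:
(a) for $p=q$; (b)(i) for $p\ne q$ and sublinear tolls; and (b)(ii) for
$p\ne q$ and linear tolls.

The proof in \cite{FHZ} carries admissibility from the toll to the
second moment of $X_n$. This requires closure under Hadamard products,
its longest step. It then continues a Mellin convolution by summing
residues at the zeros of $1-p^{-s}-q^{-s}$. We need neither step.
Admissibility is used only for the toll, and the generating functions
of the moments of $X_n$ are studied only on the positive axis.

We prove (a) and (b)(i) for all $p$ and under the original hypotheses.
Clause (b)(ii) cannot be proved as printed, because it is false for some
$p$, even for the external path length. Put $\rho:=\log p/\log q$, and
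let $\|\cdot\|$ be the distance to the nearest integer. We prove that
(b)(ii) holds for all the tolls it allows \emph{if and only if}
\begin{align}\label{D}\tag{D}
    \rho\in\mathbb{Q}\qquad\text{or}\qquad
    \lim_{m\to\infty}\|m\rho\|^{1/m}=1 .
\end{align}
This condition can fail only when $\rho$ is a Liouville number. So it
holds for almost all $p$, and, by the lower bounds for linear forms in
logarithms \cite[Ch.~3]{Baker}, for all algebraic $p$. The leading term
in (b)(ii) is correct for every $p$. One point of notation also needs
care. For irrational $\rho$, an analytic continuation named in
\cite{FHZ} need not exist, and its value must be read as a one-sided
limit (Section~\ref{sec-size}).

\paragraph{Earlier work on the variance.}
The size of tries was treated by R\'egnier and Jacquet \cite{RJ} and by
Kirschenhofer and Prodinger \cite{KP}. Analytic de-Poissonization is due
to Jacquet and Szpankowski \cite{JS}. The corrected Poissonized
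variance and its functional equation are taken from \cite{HFZ,FHZ}.

Two lines of work are closest to our method. The first uses finite
differences: Schachinger \cite{Sch} applied them to the variance of
trie statistics, and Zacharovas \cite{Z} recently based a general
theory of de-Poissonization on them. The second uses renewal theory,
as in Mohamed and Robert \cite{MR} and Janson \cite{J12}; our
Proposition~\ref{prop-at} is a variant of \cite[Theorem 5.1]{J12}.
Janson \cite{J22} also obtains variances of linear order in this way,
together with central limit theorems, for tolls that may depend on the
whole subtree.

Flajolet, Roux and Vall\'ee \cite{FRV} showed that the error terms for
the \emph{mean} depend on Diophantine properties of $\rho$. For the
variance of a renewal counting process, Daley and Miyazawa \cite{DM}
observe that refined asymptotics appear to need more than a non-lattice
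assumption. We know of no earlier statement of the criterion \eqref{D}.

Section~\ref{sec-prelim} fixes the notation, and Section~\ref{sec-tools}
contains the tools. The theorem is stated and proved in
Section~\ref{sec-var}. Section~\ref{sec-apps}, which is not needed for
that proof, shows that our two amendments are necessary.

\section{Random tries, recurrences and functional equations}
\label{sec-prelim}

For a sequence $a$ of polynomial growth, write
$\Delta a_n:=a_{n+1}-a_n$ and
$\tilde a(z):=e^{-z}\sum_n a_nz^n/n!$. If $N$ is Poisson with mean $x$,
then
\begin{align}\label{poi}
    \tilde a(x)=\E\, a_N,\qquad
    \tilde a'(x)=\E(\Delta a)_N=x^{-1}\E\bigl((N-x)a_N\bigr).
\end{align}

The possible nodes of a trie are the finite binary words $w$. Let $p_w$
be the probability that a string begins with $w$, and let $B_w$ be
binomial with parameters $n$ and $p_w$. Note that
$\sum_wp_w^{1+\delta}<\infty$ for every $\delta>0$. If $b_0=b_1=0$, the
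\emph{trie recurrence}
\begin{align}\label{trie}
    a_n=\E(a_{I_n}+a_{n-I_n})+b_n,\qquad a_0=a_1=0,
\end{align}
has the solution
\begin{align}\label{sol}
    a_n=\sum_w\E\, b_{B_w}.
\end{align}
Indeed, the terms are $O(p_w^2)$ for fixed $n$, grouping the words by
their first letter gives \eqref{trie}, and the solution is unique
because $p^n+q^n<1$ for $n\ge2$. If $b$ grows polynomially, so does $a$.

On functions of $x>0$ we use three operators:
\[
    A\psi(x):=p\psi(px)+q\psi(qx),\quad
    D\psi(x):=\psi(px)-\psi(qx),\quad
    U\psi(x):=\sum_wp_w\psi(p_wx).
\]
Let $\psi$ be continuous and $O(x^\delta)$ at $0$. Then
$U\psi=\sum_{j\ge0}A^j\psi$ has the same two properties, and it is the
only solution of $y=Ay+\psi$ with $y(0+)=0$. If $\psi$ is also bounded,
the Mellin transform $\psi^*(s):=\int_0^\infty\psi(x)x^{s-1}\dd x$
satisfies
\begin{align}\label{mellin}
    (U\psi)^*(s)=\frac{\psi^*(s)}{\Lambda(s)},\qquad
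    \Lambda(s):=1-p^{1-s}-q^{1-s}\qquad(-\delta<\Re(s)<0).
\end{align}

\medskip\noindent\textbf{Notations.} We put
\[
    h:=-p\log p-q\log q,\quad H_2:=p\log^2p+q\log^2q,\quad
    \kappa:=\frac{\log(p/q)}{h},\quad K:=pq\kappa^2 .
\]
If $\rho=r/\ell$ in lowest terms, let $\lambda:=-(\log p)/r$ and
$\chi_k:=2rk\pi i/\log p$, and set
\[
    \mathscr{F}[G](x):=\frac1h\sum_{k\ne0}G(-1+\chi_k)e^{2k\pi ix}.
\]
If $\rho$ is irrational, only $\chi_0:=0$ is used and
$\mathscr{F}[G]:=0$.

Let $\PP$ be the algebra of $C^1$ functions on $(0,\infty)$ with
$P(px)=P(qx)=P(x)$. Such a function is constant if $\rho$ is irrational,
and $\lambda$-periodic in $\log x$ otherwise. Being $C^1$, it has an
absolutely convergent Fourier series $P(x)=\sum_kP_kx^{-\chi_k}$.

\section{JS-admissibility, finite differences and asymptotic transfer}
\label{sec-tools}

\subsection{JS-admissible tolls}

\begin{Def}[\cite{HFZ,FHZ}]
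An entire function $\tilde a$ belongs to $\JS_{\alpha,\beta}$ if there
are $0<\theta<\pi/2$ and $\ve>0$ such that, for $|z|\ge1$,
\begin{itemize}
\item[\textbf{(I)}] $\tilde a(z)=O(|z|^\alpha\log^\beta(1+|z|))$ when
$|\arg z|\le\theta$;
\item[\textbf{(O)}] $e^z\tilde a(z)=O(e^{(1-\ve)|z|})$ when
$\theta\le|\arg z|\le\pi$.
\end{itemize}
The union of these classes is $\JS$.
\end{Def}

The angle $\theta$ may be decreased, at the price of a smaller $\ve$.
By Cauchy's estimates, a bound $O(|z|^\nu)$ in a sector gives
$O(|z|^{\nu-j})$ for the $j$th derivative in a smaller sector. We use
both facts freely.

Put $T_0=T_1=0$ and $t_n:=\E(T_n)$. Let $\tilde g_j$ be the Poisson
generating function of $\E(T_n^j)$, and let
$\tilde V_T:=\tilde g_2-\tilde g_1^2-z(\tilde g_1')^2$.

\begin{prop}\label{prop-toll}
Let $\tilde g_1,\tilde g_2\in\JS$, and let $\tilde g_1$ and $\tilde V_T$
be $O(|z|)$ in a sector about the positive axis. Then
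$\Delta^2t_n=O(1/n)$ and $\V(T_n)=\tilde V_T(n)+O(1)$.
\end{prop}
\begin{proof}
If $\tilde a\in\JS$ is $O(|z|^\nu)$ in a sector, then
\begin{align}\label{PC}
    a_n=\tilde a(n)-\tfrac n2\tilde a''(n)+O(n^{\nu-2}).
\end{align}
We recall the proof of this estimate from \cite{JS}. In
$a_n=\frac{n!}{2\pi i}\oint e^z\tilde a(z)z^{-n-1}\dd z$, take
$z=ne^{i\vartheta}$ and expand $\tilde a$ at $n$ to third order. The
powers $(z-n)^j$, $0\le j\le3$, contribute $1,0,-n,2n$, and
$n\tilde a'''(n)=O(n^{\nu-2})$. For small $\theta$, the remainder is
$O(n^\nu\vartheta^4)$ on $|\vartheta|\le\theta$, and contributes
\[
    O\Bigl(n^{\nu+1/2}\int_{-\theta}^{\theta}\vartheta^4
    e^{-n(1-\cos\vartheta)}\dd\vartheta\Bigr)=O(n^{\nu-2}).
\]
On the rest of the circle its contribution is exponentially small, by
\textbf{(O)}.

With $\nu=1$, \eqref{PC} gives
$t_n=\tilde g_1(n)-\frac n2\tilde g_1''(n)+O(1/n)$. The second derivative
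of $\tilde g_1-\frac x2\tilde g_1''$ is $O(1/x)$, so
$\Delta^2t_n=O(1/n)$. Next,
$\tilde g_2=\tilde V_T+\tilde g_1^2+z(\tilde g_1')^2$ is $O(|z|^2)$, and
at $z=n$ we have
$\frac n2\tilde g_2''=n(\tilde g_1')^2+n\tilde g_1\tilde g_1''+O(1)$.
Hence
\[
    \E(T_n^2)=\tilde V_T+\tilde g_1^2-n\tilde g_1\tilde g_1''+O(1),\qquad
    t_n^2=\tilde g_1^2-n\tilde g_1\tilde g_1''+O(1),
\]
and we subtract.
\end{proof}

\subsection{Linearization}

\begin{Def}
A $C^1$ function $\psi$ on $(0,\infty)$ belongs to $\TT_c$ if, for some
$\delta>0$,
\[
    |\psi|+|x\psi'|=O(x^\delta)\quad(x\le1),\qquad
    |\psi-c|+|x\psi'|=O(x^{-\delta})\quad(x\ge1).
\]
\end{Def}

For a sequence $a$, put
\[
    Q_x(k):=a_k-\tilde a(x)-(k-x)\tilde a'(x),\qquad
    R_a(x):=\E(a_N^2)-\tilde a(x)^2-x\tilde a'(x)^2 .
\]
By \eqref{poi}, $Q_x(N)$ is orthogonal to $1$ and to $N-x$, and
$R_a(x)=\E\bigl(Q_x(N)^2\bigr)$. Thus $R_a$ is the error of the best
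linear approximation to $a_N$. (It is a tail of the Charlier--Parseval
series; compare \cite{ZH}.)

\begin{prop}\label{prop-lin}
If $a_0=a_1=0$ and $\Delta^2a_n=O((n+1)^{-7/8})$, then $R_a/x\in\TT_0$,
and
\begin{align}\label{Q}
    Q_x(k)=O\bigl(x^{-7/8}((k-x)^2+x)\bigr)
    \qquad\text{uniformly for }k\ge0,\ x\ge1.
\end{align}
\end{prop}
\begin{proof}
Summation gives $\Delta a_k-\Delta a_j=O(|k^{1/8}-j^{1/8}|)$, and we have
$|k^{1/8}-x^{1/8}|\le x^{-7/8}|k-x|$. Taking $j=N$ and averaging,
\[
    \Delta Q_x(k)=\Delta a_k-\tilde a'(x)
    =O\bigl(x^{-7/8}(|k-x|+\sqrt x)\bigr).
\]
A second summation gives
$Q_x(k)-Q_x(j)=O\bigl(x^{-7/8}((k-x)^2+(j-x)^2+x)\bigr)$, and averaging
over $j=N$ proves \eqref{Q}.

It follows that $R_a(x)=O(x^{1/4})$. Since
$\partial_xQ_x(N)=-(N-x)\tilde a''(x)$ is orthogonal to $Q_x(N)$, only
the Poisson weights contribute to the derivative:
\[
    R_a'(x)=x^{-1}\E\bigl((N-x)Q_x(N)^2\bigr)=O(x^{-1/4}).
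\]
Finally, $R_a$ is entire and $O(x^2)$ at $0$.
\end{proof}

\subsection{De-Poissonization of the trie recurrence}

\begin{prop}\label{prop-dep}
Let $a$ solve \eqref{trie}, with $b_0=b_1=0$.
\begin{itemize}
\item[(i)] If $\Delta^2b_n=O(1/(n+1))$, then
$\Delta^2a_n=O((n+1)^{-7/8})$.
\item[(ii)] If $b_n/n$ converges, then $a_n=\tilde a(n)+o(n)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Increasing $n$ by one increases $B_w$ by one with probability
$p_w$. So \eqref{sol} gives
$\Delta^2a_n=\sum_wp_w^2\,\E(\Delta^2b)_{B_w}$. Now use
\[
    \E\frac1{1+B_w}\le\min\Bigl\{1,\frac1{(n+1)p_w}\Bigr\}
    \le((n+1)p_w)^{-7/8}
    \quad\text{and}\quad\sum_wp_w^{9/8}<\infty .
\]

(ii) By \eqref{sol} and Poisson thinning,
$a_n-\tilde a(n)=\sum_w\E(b_{B_w}-b_{N_w})$, where $N_w$ is Poisson with
mean $np_w$. Each term is $o(n)$, because $b_k/k$ converges and
$\E B_w=\E N_w$. The total variation distance between $B_w$ and $N_w$
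is at most $p_w$ \cite[Theorem 1]{BH}, so we can couple them with
$\mathbb{P}(B_w\ne N_w)\le p_w$. Since $b_k^2=O(k(k-1))$, both $b_{B_w}$
and $b_{N_w}$ have $L^2$ norm $O(np_w)$. By the Cauchy--Schwarz
inequality, the term indexed by $w$ is $O(np_w^{3/2})$, uniformly in $n$
and $w$. Dominated convergence completes the proof.
\end{proof}

\subsection{Asymptotic transfer}

Put $L(x):=h^{-1}\log(1+x)$. Then $L-AL\in\TT_1$, $U(L-AL)=L$ and
$DL\in\TT_\kappa$.

\begin{prop}\label{prop-at}
If $\psi\in\TT_c$, then, as $x\to\infty$,
\begin{align}\label{at}
    U\psi(x)=\frac ch\log x+P(x)+o(1)\qquad\text{for some }P\in\PP.
\end{align}
If $c=0$, then $U\psi$ and $x(U\psi)'$ are $O(\min\{1,x^\delta\})$ for
some $\delta>0$. If $c=0$ and $\rho$ is rational, then $DU\psi\in\TT_0$.
\end{prop}
\begin{proof}
Subtracting $c(L-AL)$, we may assume that $c=0$. We have
$U\psi(e^t)=\sum_{j\ge0}\E\,\psi(e^{t-S_j})$, where $S_j$ is a random
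walk whose steps are $-\log p$ and $-\log q$, with probabilities $p$ and
$q$. The mean step is $h$.

For irrational $\rho$ the walk is non-arithmetic. The key renewal
theorem (\cite[Ch.~XI]{Feller}; see also \cite[\S5]{J12}) then says that
$\sum_j\E F(t-S_j)\to h^{-1}\int_{\mathbb{R}}F$ for every continuous $F$
with $F(t)=O(e^{-\delta|t|})$. This gives \eqref{at}.

For rational $\rho$,
\[
    U\psi(x)=\sum_{j\ge0}u_j\psi(xe^{-j\lambda}),\qquad
    \sum_{j\ge0}u_jz^j=\frac1{1-pz^r-qz^\ell}.
\]
The only pole in $|z|\le1$ is the simple pole $z=1$, so $u_j\to\lambda/h$
geometrically. This gives \eqref{at} with
$P(x)=\frac\lambda h\sum_{j\in\mathbb{Z}}\psi(xe^{-j\lambda})$. In $DU\psi$
the coefficients $u_j$ are replaced by $u_{j-r}-u_{j-\ell}$, where
$u_j:=0$ for $j<0$. These decay geometrically, so $DU\psi\in\TT_0$.

In both cases the same argument shows that $x(U\psi)'=U(x\psi')$ is
bounded. The bounds at $0$ follow from $\sum_wp_w^{1+\delta}<\infty$.
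\end{proof}

Once \eqref{at} is known, by whatever means, the Fourier coefficients
of $P$ are determined by an Abelian argument.

\begin{prop}\label{prop-abel}
Let $\psi$ be continuous, bounded and $O(x^\delta)$ at $0$, and suppose
that \eqref{at} holds. Then the following limits exist, and
\[
    P_0=\frac1h\lim_{\ve\downarrow0}
    \Bigl(\psi^*(-\ve)-\frac c\ve\Bigr)+\frac{cH_2}{2h^2},\qquad
    P_k=\frac1h\lim_{\ve\downarrow0}\psi^*(\chi_k-\ve)\quad(k\ne0).
\]
\end{prop}
\begin{proof}
Integrating \eqref{at} over $[1,\infty)$ gives
\[
    (U\psi)^*(\chi_k-\ve)=\frac{c}{h(\chi_k-\ve)^2}+\frac{P_k+o(1)}{\ve}.
\]
Multiply by $\Lambda(\chi_k-\ve)=h\ve-\frac12H_2\ve^2+O(\ve^3)$ and use
\eqref{mellin}.
\end{proof}

\section{Asymptotic variance of trie statistics}
\label{sec-var}

Let $\mu_n:=\E(X_n)$ and $\sigma_n^2:=\V(X_n)$. These are finite, since
$X_n$ is a sum of tolls over the internal nodes of a trie, whose number
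has finite moments. Conditioning on $I_n$ in \eqref{rec} shows that
$\mu_n$ solves \eqref{trie} with toll $t_n$, and that $\sigma_n^2$ solves
\eqref{trie} with toll
\begin{align}\label{bn}
    b_n=\V(T_n)+\V(\mu_{I_n}+\mu_{n-I_n}).
\end{align}

\paragraph{Functional equations related to the variance.}
We keep the notation of \cite{FHZ}. Let $\tilde f_j$ and $\tilde h_2$ be
the Poisson generating functions of $\E(X_n^j)$ and $2t_n(\mu_n-t_n)$.
Then
\begin{align*}
    \tilde f_1(z)&=\tilde f_1(pz)+\tilde f_1(qz)+\tilde g_1(z),\\
    \tilde f_2(z)&=\tilde f_2(pz)+\tilde f_2(qz)
    +2\tilde f_1(pz)\tilde f_1(qz)+\tilde g_2(z)+\tilde h_2(z).
\end{align*}
In particular, $\tilde f_1'=U\tilde g_1'$. Define
$\tilde V_X:=\tilde f_2-\tilde f_1^2-z(\tilde f_1')^2$ and
\[
    \tilde\phi_1:=\tilde h_2-2\tilde g_1(\tilde f_1-\tilde g_1)
    -2z\tilde g_1'(\tilde f_1'-\tilde g_1'),\qquad
    \tilde\phi_2:=pqz(D\tilde f_1')^2 .
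\]
Square the equations for $\tilde f_1$ and $\tilde f_1'$, and use the
formula for the variance of a two-point distribution,
\begin{align}\label{two}
    A(y^2)-(Ay)^2=pq(Dy)^2 .
\end{align}
This yields $\tilde V_X(z)=\tilde V_X(pz)+\tilde V_X(qz)
+\tilde V_T(z)+\tilde\phi_1(z)+\tilde\phi_2(z)$, that is,
\begin{align}\label{VU}
    \tilde V_X/x=U\psi,\qquad
    \psi:=(\tilde V_T+\tilde\phi_1+\tilde\phi_2)/x .
\end{align}

\paragraph{Ideas of the proof.}
The variance solves a trie recurrence with a toll of at most linear
size, so it can be de-Poissonized directly, with nothing to cancel.
Both $\tilde\phi_1$ and the gap between $\tilde V_X$ and the Poisson
generating function of $\sigma_n^2$ are linearization errors, hence
small. The term $\tilde\phi_2/x$ may approach its limit slowly, but
\eqref{two} makes its quadratic part telescope under $U$. A linear part
remains only in case (b)(ii), and only there is \eqref{D} needed.

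\paragraph{Asymptotics of the variance.}
Let $\Phi_1:=(\tilde V_T+\tilde\phi_1)^*$, $\Phi_2:=\tilde\phi_2^*$ and
$G:=\Phi_1+\Phi_2$ for $-2<\Re(s)<-1$. Values and limits on the line
$\Re(s)=-1$ are taken horizontally from the left. They agree with those
of the meromorphic continuation whenever there is one.

\begin{thm}\label{main}
Let $0<\theta<\pi/2$, $\alpha<1$ and $\beta\in\mathbb{R}$. Assume that
$\tilde g_2\in\JS$ and that $\tilde V_T(z)=O(|z|^\alpha\log^\beta(1+|z|))$
as $|z|\to\infty$ in the sector $|\arg z|\le\theta$.
\begin{itemize}
\item[(a)] If $p=q=1/2$, and $\tilde g_1\in\JS_{\alpha,\beta}$ or
$\tilde g_1\in\JS_{1,0}$, then
\[
    \frac{\V(X_n)}n=\frac1{\log2}\sum_{k\in\mathbb{Z}}
    \Phi_1(-1+\chi_k)n^{-\chi_k}+o(1).
\]
\item[(b)] Let $p\ne q$.
\begin{itemize}
\item[(i)] If $\tilde g_1\in\JS_{\alpha,\beta}$, then
\[
    \frac{\V(X_n)}n=\frac{G(-1)}h+\mathscr{F}[G](r\log_{1/p}n)+o(1).
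\]
\item[(ii)] If $\tilde g_1\in\JS$ and
$\tilde g_1(z)=z+O(|z|^\alpha\log^\beta(1+|z|))$ in the same sector,
then $\V(X_n)/n=(K/h)\log n+O(\sqrt{\log n})$. If \eqref{D} holds, then
\[
    \frac{\V(X_n)}n=\frac Kh\log n+\frac dh+\frac{KH_2}{2h^2}
    +\mathscr{F}[G](r\log_{1/p}n)+o(1),
\]
where $K=pq\log^2(p/q)/h^2$ and $d=\lim_{s\to-1}(G(s)+K/(s+1))$.
\end{itemize}
\end{itemize}
All the limits involved exist, and the Fourier series converge
absolutely.
\end{thm}

\begin{proof}
By increasing $\alpha$ we may assume that $0<\alpha<1$ and $\beta=0$. By
Cauchy's estimates, $\tilde V_T/x\in\TT_0$. Put $c:=1$ in case (b)(ii)
and $c:=0$ otherwise. In case (b) we have $\tilde g_1'\in\TT_c$, and we
write
\begin{align}\label{y}
    \gamma:=\tilde g_1'-c(L-AL)\in\TT_0,\qquad
    y:=U\gamma=\tilde f_1'-cL .
\end{align}
By Proposition~\ref{prop-at}, $y$ differs from an element of $\PP$ by
$o(1)$, so $Dy\to0$. Therefore $D\tilde f_1'(x)\to c\kappa$. This also
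holds in case (a), where $D=0$.

\medskip\noindent\emph{Step 1: de-Poissonization.}
By Propositions~\ref{prop-toll} and~\ref{prop-dep}(i), the sequences $t$,
$\mu$ and $\mu-t$ satisfy the hypothesis of Proposition~\ref{prop-lin}.
With $Q$ formed from $\mu$,
\[
    \mu_{I_n}+\mu_{n-I_n}=\tilde f_1(pn)+\tilde f_1(qn)
    +(I_n-pn)D\tilde f_1'(n)+Q_{pn}(I_n)+Q_{qn}(n-I_n).
\]
By \eqref{Q}, the last two terms have $L^2$ norm $O(n^{1/8})$. Also
$\V(T_n)=o(n)$ by Proposition~\ref{prop-toll}. So the toll \eqref{bn}
satisfies $b_n/n\to cK$, and Proposition~\ref{prop-dep}(ii) applies to
$\sigma_n^2$. The Poisson generating function of $\sigma_n^2$ is exactly
$\tilde V_X-R_\mu$. Hence
\begin{align}\label{dep}
    \sigma_n^2=\tilde V_X(n)+o(n).
\end{align}

\medskip\noindent\emph{Step 2: asymptotics of $\tilde V_X$.}
Expanding the squares gives $\tilde\phi_1=R_\mu-R_t-R_{\mu-t}$. Thus
\[
    \psi_1:=(\tilde V_T+\tilde\phi_1)/x\in\TT_0 .
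\]
In case (a) we have $\psi=\psi_1$, and Proposition~\ref{prop-at} applies
at once to \eqref{VU}. In case (b),
\[
    \tilde\phi_2/x=pq(Dy+cDL)^2=pq(Dy)^2+2cpq\kappa\,Dy+\psi_2,
\]
where $\psi_2:=cpq\bigl((DL)^2+2(DL-\kappa)Dy\bigr)$. Since $y$ and $xy'$
are $O(\min\{1,x^\delta\})$, we have $\psi_2\in\TT_{cK}$ and
$\psi_3:=\gamma(2y-\gamma)\in\TT_0$. Substituting $Ay=y-\gamma$ in
\eqref{two} gives $pq(Dy)^2=A(y^2)-y^2+\psi_3$. This telescopes:
\begin{align}\label{tele}
    pq\,U\bigl((Dy)^2\bigr)=U\psi_3-y^2 .
\end{align}
With $Z:=UDy$, we obtain the exact formula
\[
    \tilde V_X/x=U(\psi_1+\psi_2+\psi_3)-y^2+2cpq\kappa Z .
\]
By Proposition~\ref{prop-at} and \eqref{dep}, there is therefore
$P\in\PP$ with
\begin{align}\label{key}
    \frac{\tilde V_X(x)}x=\frac{cK}h\log x+P(x)+2cpq\kappa Z(x)+o(1),
    \qquad\frac{\sigma_n^2}n=\frac{\tilde V_X(n)}n+o(1).
\end{align}
In cases (a) and (b)(i) the term containing $Z$ is absent.

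In case (b)(ii), \eqref{tele} shows that $U((Dy)^2)$ is bounded, while
$U((DL)^2)=(\kappa^2/h)\log x+O(1)$. Minkowski's inequality for the
weights $p_w$ then gives
$U(\tilde\phi_2/x)=(K/h)\log x+O(\sqrt{\log x})$. This proves the first
assertion of (b)(ii).

\medskip\noindent\emph{Step 3: the term $Z$ under \eqref{D}.}
We show that $Z$ differs from an element of $\PP$ by $o(1)$. For rational
$\rho$, this follows from Proposition~\ref{prop-at}, since
$Dy\in\TT_0$. Let $\rho$ be irrational. By \eqref{mellin},
\begin{align}\label{Z}
    Z^*(s)=\gamma^*(s)\,\frac{p^{-s}-q^{-s}}{\Lambda(s)^2}
    \qquad(-\delta<\Re(s)<0).
\end{align}
The function $\gamma$ is analytic and $O(\min\{|z|,|z|^{\alpha-1}\})$ for
$|\arg z|\le\theta/2$. Rotating the ray of integration, as in
\cite[Prop.~5]{FGD}, shows that $\gamma^*(s)$ is analytic and
$O(e^{-\theta|\Im(s)|/2})$ for $|\Re(s)|\le\delta$, if $\delta$ is small.

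Let $\Re(s)\le0$, put $\eta:=|\Im(s)\log q|/(2\pi)$, and let $m$ be the
integer nearest to $\eta$. Since $1-v\cos2\vartheta\ge\sin^2\vartheta$ for
$0\le v\le1$, we have
\[
    \Re\Lambda(s)\ge p\sin^2(\pi\eta\rho)+q\sin^2(\pi\eta)
    \ge4p\|\eta\rho\|^2+4q\|\eta\|^2 .
\]
As $\|m\rho\|\le\|\eta\rho\|+\rho\|\eta\|$, condition \eqref{D} gives
$1/|\Lambda(s)|\le e^{o(|\Im(s)|)}$ as $|\Im(s)|\to\infty$. Moreover $s=0$
is the only zero of $\Lambda$ in $\Re(s)\le0$, and \eqref{Z} has at most
a simple pole there.

In the inversion formula
$Z(x)=\frac1{2\pi i}\int Z^*(s)x^{-s}\dd s$, we may therefore move the
line of integration to the imaginary axis, indented to the right of $0$.
The residue does not depend on $x$. The remaining integral converges
absolutely and tends to $0$, by the Riemann--Lebesgue lemma on the axis
and by dominated convergence on the indentation. So $Z(x)$ has a limit.

\medskip\noindent\emph{Step 4: the Fourier coefficients.}
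In each case we now have $U\psi(x)=(cK/h)\log x+P(x)+o(1)$ for some
$P\in\PP$. The function $\psi$ in \eqref{VU} is bounded and $O(x)$ at
$0$, and $\psi^*(s)=G(s-1)$. Proposition~\ref{prop-abel}, with $cK$ in
place of $c$, gives the stated coefficients, and \eqref{dep} completes
the proof.
\end{proof}

When $p\ne q$ and $\rho$ is rational, the proof gives
$\tilde\phi_2/x\in\TT_{cK}$. So $G(s)+cK/(s+1)$ does continue
analytically across $\Re(s)=-1$ in that case, as stated in \cite{FHZ}.

\section{Applications}
\label{sec-apps}

Two classical statistics show that the amendments in
Theorem~\ref{main} cannot be avoided.

\subsection{Size of random tries}
\label{sec-size}

Let $T_n=1$ for $n\ge2$, and let $\rho$ be irrational. Then
$\gamma=xe^{-x}$ and $y\to1/h$. From \eqref{tele} and
Proposition~\ref{prop-abel} we get
\[
    \Phi_2(-1)=2\sum_w\frac{p_w^2}{(1+p_w)^2}-\frac14-\frac1h,
\]
in agreement with \cite[\S6.2]{FHZ}. Nevertheless, $\Phi_2$ is not
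analytic at $-1$.

Suppose that it were. The integrand of
$\Phi_2(s-1)=pq\int_0^\infty(Dy)^2x^{s-1}\dd x$ is nonnegative for real
$s$. By Landau's theorem, a transform of this kind is singular at its
abscissa of convergence \cite[Ch.~II, \S5]{Widder}. So the integral
would converge at some $s=2\delta>0$. By the Cauchy--Schwarz inequality,
\[
    (Dy)^*(s)=\Gamma(s+1)\,(p^{-s}-q^{-s})/\Lambda(s)
\]
would be analytic for $-1<\Re(s)<\delta$. But $\Lambda$ has zeros with
arbitrarily small positive real part \cite{FRV}. The numerator does not
vanish at them, since otherwise $p^{-s}=q^{-s}=1$. This is a
contradiction.

\subsection{External path length}

For $0\le\varphi<\pi/2$, put $\zeta:=e^{i\varphi}\cos\varphi$, and consider
the deterministic toll
\begin{align}\label{toll}
    T_n:=n-n\,\Re\bigl((1-\zeta)^{n-1}\bigr)\qquad(n\ge2).
\end{align}
The choice $\varphi=0$ gives $T_n=n$, the external path length. Since
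$|1-\zeta|=\sin\varphi$, both $T_n-n$ and $T_n^2-n^2$ are $O(\tau^n)$ for
some $\tau<1$. Hence $\tilde g_1,\tilde g_2\in\JS$, and $\tilde g_1-z$ and
$\tilde V_T$ are exponentially small in a sector. So this toll satisfies
the hypotheses of clause (b)(ii).

\begin{thm}\label{counter}
Let $\rho$ be irrational, and suppose that
\begin{align}\label{bad}
    \liminf_{m\to\infty}\|m\rho\|^{1/m}
    <\exp\Bigl(-\frac{\pi(\pi-2\varphi)}{|\log q|}\Bigr).
\end{align}
Then $\V(X_n)/n-(K/h)\log n$ is unbounded for the toll \eqref{toll}. In
particular, whenever \eqref{D} fails, the full expansion in (b)(ii)
fails for some toll.
\end{thm}
\begin{proof}
Suppose that the sequence is bounded. By \eqref{key}, so is $Z(n)$. Now
$x(Dy)'$ is dominated by a multiple of $(x/(1+x))^\delta\in\TT_1$, so
$xZ'(x)=U(x(Dy)')=O(\log x)$ for large $x$. Thus $Z$ is bounded on
$(0,\infty)$, and
\begin{align}\label{Zb}
    Z^*(s)=O(1/|\Re(s)|)\qquad(-\delta/2\le\Re(s)<0).
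\end{align}

Let $m\to\infty$ along a sequence that attains the lower limit in
\eqref{bad}. Write $e^{2\pi im\rho}=e^{i\ve}$ with
$|\ve|=2\pi\|m\rho\|$, and take
\[
    s:=i\xi-\frac{ip\ve}h-\ve^2,\qquad\xi:=\frac{2\pi m}{|\log q|}.
\]
Then
\[
    p^{-s}=1-i\ve\,\frac{q\log q}h+O(\ve^2),\qquad
    q^{-s}=1+i\ve\,\frac{p\log q}h+O(\ve^2).
\]
So $\Lambda(s)=O(\ve^2)$, whereas $|p^{-s}-q^{-s}|\asymp|\ve|$. By
\eqref{Z} and \eqref{Zb},
\[
    \gamma^*(s)=O\bigl(\ve^{-2}\cdot\ve^4/|\ve|\bigr)=O(\|m\rho\|).
\]
On the other hand,
$\tilde g_1(z)=z-\frac z2(e^{-\zeta z}+e^{-\bar\zeta z})$, so \eqref{y}
gives
\[
    \gamma^*(s)=(s-1)\Gamma(s)|\zeta|^{-s}\cos(\varphi s)
    -\frac{\pi\Lambda(s)}{hs\sin\pi s}.
\]
The last term is $O(e^{-\pi\xi})$. By Stirling's formula,
$|\gamma^*(s)|\ge e^{-(\pi/2-\varphi)\xi}$ for large $m$. The two bounds
on $\gamma^*(s)$ contradict \eqref{bad}.

Finally, if \eqref{D} fails, then \eqref{bad} holds for $\varphi$ close
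enough to $\pi/2$.
\end{proof}

For an explicit example, let $m_1:=2$ and $m_{j+1}:=2^{m_j^2}$, and let
$p$ be the unique bias with $\rho=\sum_j1/m_j$. Then
$0<\|m_j\rho\|\le2m_j/m_{j+1}$, so $\rho$ is irrational and the lower
limit in \eqref{bad} is $0$. For this $p$, the expansion of the variance
of the external path length in \cite[\S5.2]{FHZ} does not hold.

\section{Conclusions}

The variance theorem for tries follows from two real estimates on the
toll, those of Proposition~\ref{prop-toll}, together with linearization
and renewal theory. Beyond the distinction between rational and
irrational $\rho$, arithmetic enters through a single term, the function
$Z$ in \eqref{key}. This term is absent for symmetric tries and for
sublinear tolls. For linear tolls it is asymptotically constant or
periodic, whatever the toll, exactly when \eqref{D} holds.

\end{document}
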